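# A PBW theorem for vertex algebras with null fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Sole and Kac proved that non-linear operator product expansions (OPEs) satisfying the Jacobi identity define a freely generated vertex algebra. We prove a PBW theorem for OPEs together with arbitrary further relations, in which the Jacobi identity need only hold modulo those relations. The criterion is necessary and sufficient, and is valid over commutative rings of any characteristic. For finitely many generators of positive conformal weight, we also give an explicit finite list of polynomial equations that hold exactly when the OPEs are realized by a non-zero vertex algebra.

## 1. Introduction

### Previous results

The main theorem of De Sole and Kac [DK, Theorem 3.9] concerns a non-linear Lie conformal superalgebra $R$ over $\mathbb C$. Its generators have positive degree, its $\lambda$-bracket lowers degree, and the Jacobi identity holds modulo reordering of normally ordered products. The conclusion is that ordered monomials form a basis of the enveloping vertex algebra $U(R)$.

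The last remark of [DK] calls the OPEs *degenerate* when this Jacobi identity fails, and defers that case. It includes the $\mathfrak{sl}_2$ parafermion algebra [L] and the triplet algebra studied in [AL]. As Linshaw points out [L], a vertex algebra need not be a quotient of a freely generated one with the same strong generators. So the degenerate case cannot be handled by taking quotients in [DK].

The closest later results known to me are these.

- Linshaw [L] extends [DK] to commutative $\mathbb C$-algebras of coefficients.
- Ding, Jiang and Zhang [DJZ] describe the universal algebra of any positively graded OPE by imposing all commutation relations on all vectors. They prove a basis theorem in the non-degenerate case, and give a procedure for computing Zhu algebras in both cases.
- Kozlov and Kolesnikov [KK] develop Gröbner–Shirshov bases for vertex algebras. They work with individual modes, so the compositions to be resolved come in infinite families.
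- Butson and Nair [BN] give a cohomological obstruction theory for quantizing a given Poisson vertex algebra.

In physics one solves the Jacobi identities "modulo null fields"; see [T, §2.3.3] and, for a recent instance, [CDR]. This leaves an existence question. The ideal generated by the proposed null fields might reach the vacuum after passing through arbitrarily high weights.

### What is new

1. **Theorem A** gives an explicit spanning set for all relations in the universal algebra, assuming the Jacobi identity only modulo null fields.
2. **Theorem B** is a necessary and sufficient PBW criterion for OPEs with arbitrary relations. It contains the theorem of [DK] (§7.1). It also allows any commutative ground ring (containing $1/6$ if there are odd generators), any well-ordered monoid of degrees, and generators of degree zero.
3. **Theorem C** assumes no Jacobi identity. It decides the existence of a non-zero vertex algebra with given OPEs by a finite calculation. For generators of weight at most $h$, where $h\ge1$, this calculation takes place in weights at most $3h-2$.

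To my knowledge these results are new. The proofs do not use the theorem of [DK]. The main device is a truncated Rees module, which is a genuine vertex algebra at each stage of an induction.

Lemma 4 follows Bergman's diamond lemma [B]. Lifting syzygies is the classical test for flatness, and [BG] is a model for PBW theorems of this kind. Splitting modes by weight, as in §6, is also used in [DJZ].

## 2. Statements

### 2.1. Conventions

Let $k$ be a commutative ring. All modules are $\mathbb Z/2$-graded, brackets are supercommutators, and $p(a,b)$ is the Koszul sign. **If odd generators occur, we assume $1/6\in k$.**

In a vertex algebra over $k$, put $T^{(i)}u=u_{(-i-1)}1$. We use the standard identities

$$[u_{(m)},u'_{(n)}]=\sum_{j\ge0}\binom mj(u_{(j)}u')_{(m+n-j)},\qquad (T^{(i)}u)_{(n)}=(-1)^i\binom ni u_{(n-i)},\tag{1}$$

$$u_{(n)}u'=-p(u,u')\sum_{i\ge0}(-1)^{n+i}\,T^{(i)}(u'_{(n+i)}u),\tag{2}$$

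$$Y(u_{(-n-1)}u',z)=\;:\!\partial^{(n)}Y(u,z)\,Y(u',z)\!:\qquad(n\ge0).\tag{3}$$

Here $\partial^{(n)}$ is the divided derivative. We also use Dong's lemma: divided derivatives and normally ordered products of mutually local fields are mutually local.

**Existence theorem.** Let $W$ be a module with an even vector $1$ and even operators $E(t)=\sum_i T^{(i)}t^i$ such that $E(0)=\mathrm{id}$, $E(t)E(t')=E(t+t')$ and $E(t)1=1$. Suppose a family of mutually local fields generates $W$ from $1$, and each field $\phi$ in it satisfies
$$\phi(z)1\in W[[z]],\qquad E(t)\phi(z)=\phi(z+t)E(t).$$
Then $W$ is a vertex algebra with translation operators $T^{(i)}$ and with $Y(\phi_{(-1)}1,z)=\phi(z)$.

See [K] over $\mathbb C$ and [Ma, §§2–4] over rings; odd fields only add signs. No independence of the fields is needed. Two of them that create the same vector agree on $1$ by covariance, and hence agree everywhere by locality.

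### 2.2. Presentations

Let $\Gamma$ be a well-ordered commutative monoid in which $\alpha<\beta$ implies $\alpha+\gamma<\beta+\gamma$. Its least element is necessarily $0$. For an increasing family of modules $(L_\gamma)$, write $L_{<\gamma}=\sum_{\beta<\gamma}L_\beta$.

Let $X$ be a set of generators, each with a parity and a degree $|x|\in\Gamma$. A *mode* is a symbol $x_n$, $n\in\mathbb Z$, with the parity and degree of $x$. It is a *letter* if $n<0$, and *non-negative* otherwise.

Let $\mathcal F$ be the free associative $k$-algebra on the letters, and identify $x$ with $x_{-1}$. Let $\mathcal F_\gamma$ be the span of the words of degree at most $\gamma$. Write $|u|$ for the least $\gamma$ with $u\in\mathcal F_\gamma$.

Put
$$x_m^t=\sum_{i\geq0}\binom mi(-t)^ix_{m-i}.$$
These are the coefficients of $x(z+t)$, where $x(z)=\sum_m x_mz^{-m-1}$. Let $E(t)=\sum_i T^{(i)}t^i$ be the algebra map $\mathcal F\to\mathcal F[[t]]$ sending each letter $a$ to $a^t$.

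A **presentation** $(X,P,S)$ consists of:

- elements $P^j_{xy}\in\mathcal F_{<|x|+|y|}$ for $x,y\in X$ and $j\ge0$, of the parity of $xy$, and zero for $j\gg0$;
- a set $S$ of non-zero elements of $\mathcal F$, each of pure parity.

A **realization** is a vertex algebra $W$ with a parity-preserving map $X\to W$ such that
$$x_{(j)}y=\pi(P^j_{xy}),\qquad \pi(S)=0.$$
Here $\pi:\mathcal F\to W$ sends a word $x_m\cdots y_n$ to $x_{(m)}\cdots y_{(n)}1$.

Once fields $u(z)=\sum_n u_{(n)}z^{-n-1}$ on $\mathcal F$ are given, we let $x_n$ act as $x_{(n)}$ and define operators
$$C(x_m,y_n)=\sum_{j\ge0}\binom mj(P^j_{xy})_{(m+n-j)},\qquad D(a,b)=[a,b]-C(a,b).$$

**Lemma 1.** There are unique fields $u(z)$ on $\mathcal F$, linear in $u\in\mathcal F$, such that:

- letters act by left multiplication, and non-negative modes kill $1$;
- $1(z)=\mathrm{id}$, and $(x_{-n-1}u)(z)=\;:\!\partial^{(n)}x(z)\,u(z)\!:$ for $n\ge0$;
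- $D(a,b)=0$ whenever $a$ is non-negative and $b$ is a letter.

They have the following properties.

(a) $a\mathcal F_\beta\subset\mathcal F_{<|a|+\beta}$ for non-negative $a$.

(b) $u_{(n)}w$ is a finite linear combination of vectors $a_1\cdots a_rw$, where the $a_i$ are modes with $\sum|a_i|\le|u|$. If $n\ge0$, every such product contains a non-negative mode. The same is true of $u_{(-1)}w-uw$.

(c) $u(z)1=E(z)u$, $\;E(t)u(z)=u(z+t)E(t)$, and $E(t)C(a,b)=C(a^t,b^t)E(t)$.

(d) In every realization, $\pi(u_{(n)}w)=\pi(u)_{(n)}\pi(w)$.

The proof in §3 is an explicit terminating recursion.

For $x,y,v\in X$ and $i,j\ge0$, define
$$K^j_{xy}=P^j_{xy}+p(x,y)\sum_{i\ge0}(-1)^{i+j}T^{(i)}P^{i+j}_{yx},$$
$$J^{ij}_{xyv}=x_iP^j_{yv}-p(x,y)\,y_jP^i_{xv}-\sum_{q=0}^i\binom iq(P^q_{xy})_{(i+j-q)}v.$$
These measure the failure of skew-symmetry and of the Jacobi identity. They lie in $\mathcal F_{<|x|+|y|}$ and $\mathcal F_{<|x|+|y|+|v|}$ respectively, and they vanish in every realization. For fixed generators, only finitely many are non-zero.

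### 2.3. The null fields

Let $\Omega$ be a set of modes that contains all letters and is closed under $x_n\mapsto x_{n-1}$. Put
$$M_\gamma=\operatorname{span}\{uD(a,b)w:\ a,b\text{ letters},\ u,w\text{ words},\ |u|+|a|+|b|+|w|\le\gamma\},$$
$$N_\gamma=M_\gamma+\operatorname{span}\Big\{a_1\cdots a_rT^{(i)}s:\ r,i\ge0,\ a_l\in\Omega,\ s\in S,\ \sum_l|a_l|+|s|\le\gamma\Big\}.$$
Let $M=\bigcup_\gamma M_\gamma$ and $N=\bigcup_\gamma N_\gamma$. Consider the conditions

- **(H1)** $K^j_{xy}\in N_{<|x|+|y|}$ for all $x,y,j$;
- **(H2)** $J^{ij}_{xyv}\in N_{<|x|+|y|+|v|}$ for all $x,y,v,i,j$;
- **(H3)** $as\in N_{<|a|+|s|}$ for all $s\in S$ and all modes $a\notin\Omega$.

We call the sum in the subscript the *total degree* of the condition.

**Theorem A.** If (H1)–(H3) hold, the fields $u(z)$ make $\mathcal F/N$ a vertex algebra. It is the universal realization of $(X,P,S)$.

In particular, every presentation has a universal realization $V$, possibly zero. To see this, adjoin the non-zero $K$'s and $J$'s to $S$ and let $\Omega$ consist of all modes.

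### 2.4. The PBW theorem

Filter $V$ by $V_\gamma=\pi(\mathcal F_\gamma)$. Let $A=\bigoplus_\gamma A[\gamma]$ be the free supercommutative algebra on the letters. The *symbol* $\bar s\in A$ of $s$ is the image of its component of degree $|s|$. Let $I\subset A$ be the ideal generated by all $T^{(i)}\bar s$, $s\in S$. There is a natural surjection
$$A/I\longrightarrow\operatorname{gr}V=\bigoplus_\gamma V_\gamma/V_{<\gamma}.$$
The presentation has the **PBW property** if this map is bijective. In that case any monomial basis of $A/I$ gives a basis of $V$ consisting of normally ordered monomials.

Let $G$ be the free left $A$-module on symbols $e_{s,i}$ ($s\in S$, $i\ge0$) having the degree and parity of $s$. Extend the operators $T^{(j)}$ to $G$ by the Leibniz rule and $T^{(j)}e_{s,i}=\binom{i+j}{i}e_{s,i+j}$.

A *syzygy* is an element of the kernel of the $A$-linear map $\delta:G\to A$ with $\delta(e_{s,i})=T^{(i)}\bar s$. The *Koszul syzygies* are $\delta(e)e'-p(e,e')\delta(e')e$, for basis elements $e,e'$.

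Choose a set $\Sigma$ of homogeneous syzygies such that the $T^{(j)}\sigma$, $\sigma\in\Sigma$, together with the Koszul syzygies, generate $\ker\delta$. For homogeneous $f=\sum f_{s,i}e_{s,i}$, choose homogeneous lifts $u_{s,i}\in\mathcal F$ of the $f_{s,i}$ and put
$$\tilde f=\sum u_{s,i}T^{(i)}s.$$

**Theorem B.** Let $\Omega$ be the set of letters. A presentation has the PBW property if and only if (H1)–(H3) and the following two conditions hold:

- **(H4)** $\tilde\sigma\in M_\gamma+N_{<\gamma}$ for every $\sigma\in\Sigma$ of degree $\gamma$;
- **(H5)** $Q_x:=\sum_{j\ge0}(-1)^jT^{(j+1)}P^j_{xx}\in N_{<2|x|}$ for every even $x\in X$.

If $1/2\in k$, condition (H5) may be omitted.

### 2.5. A finite existence criterion

Now let $X$ be finite, with real *weights* $h_x>0$, and let $h=\max h_x$. Give $x_n$ the weight $h_x-n-1$, and denote weight spaces by superscripts. Suppose that $P^j_{xy}$ has weight $h_x+h_y-j-1$. Let $S$ be a finite, possibly empty, set of weight-homogeneous elements.

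Take $|x|=h_x$, with $\Gamma$ the monoid these numbers generate. The degree of a word is at most its weight, so $(X,P,S)$ is automatically a presentation.

Call a mode *lowering* if its weight is negative. Let $S^+$ be the set of non-zero vectors
$$b_1\cdots b_r\,d,\qquad r\ge0,\quad b_l\text{ lowering},\quad d\in S\cup\{K^j_{xy}\}\cup\{J^{ij}_{xyv}\}.$$
Let $\omega_0$ be the maximum of $0$, $2h-1$, $3h-2$ and the weights of the elements of $S$.

**Theorem C.** The set $S^+$ is finite and lies in weights at most $\omega_0$. Let $\mathfrak a\subset k$ be the ideal generated by its elements of weight zero.

1. $V^0=k/\mathfrak a$. Thus a non-zero realization exists if and only if $\mathfrak a\ne k$.
2. For $\omega\ge\omega_0$, the kernel of $\mathcal F^{\le\omega}\to V$ is the smallest weight-graded submodule of $\mathcal F^{\le\omega}$ with the following two properties. It contains $S^+$ and $M\cap\mathcal F^{\le\omega}$. It is closed under all modes and all $T^{(i)}$ whenever the result has weight at most $\omega$.

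The generators of $\mathfrak a$ are values of computable integer polynomials in the coefficients of $P$ and $S$. Over a field, the realizable OPEs are therefore exactly the common zeros of an explicit finite list of polynomials. Part 2 computes each weight space of $V$ by finite-dimensional linear algebra.

At each such zero, $V^0=k$, so $V$ has a unique maximal proper graded ideal. Every graded-simple vertex algebra strongly generated by finitely many fields of positive weight is a quotient by such an ideal.

## 3. The fields and the truncated Rees algebra

**Proof of Lemma 1.** For $m\ge0$ and a word $w$, define $x_mw$ by lexicographic induction on $(|x|+|w|,\text{length of }w)$. At the same time we prove (a), and that $x_mw=0$ for $m\gg0$. The requirements force
$$x_m1=0,\qquad x_m(y_nw')=p(x,y)\,y_n(x_mw')+C(x_m,y_n)w'.\tag{4}$$

The first term on the right is already defined. The second involves the fields of words $u$ with $|u|+|w'|<|x|+|y|+|w'|$. These are computed by iterating
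$$:\!\phi(z)\psi(z)\!:\,w'=\phi(z)_+\psi(z)w'+p(\phi,\psi)\,\psi(z)\phi(z)_-w',\tag{5}$$
where $\phi=\partial^{(n)}x'$ for a generator $x'$. Here $\phi_+$ consists of letters and $\phi_-$ of non-negative modes.

Every use of a mode in this computation has smaller total degree, so it is already defined, and each $\phi(z)_-w'$ is a Laurent polynomial. Hence $u(z)w'\in\mathcal F_{|u|+|w'|}((z))$. This completes the induction, and (5) then defines all the fields.

Property (b) and the formula $u(z)1=E(z)u$ follow from (5). Indeed, the part of $u(z)$ consisting only of letters is left multiplication by $E(z)u$.

For the rest of (c), prove $E(t)aw=a^tE(t)w$ by the same induction. It holds for letters by definition. The substitution $z\mapsto z+t$ preserves the splitting $\phi=\phi_++\phi_-$. So, in the degrees already treated, covariance passes to all $u(z)$ by (5). It then passes to $C$, because
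$$\sum_{m,n}C(x_m,y_n)z^{-m-1}z'^{-n-1}=\sum_jP^j_{xy}(z')\,\partial^{(j)}_{z'}\delta(z-z'),\tag{6}$$
and the formal delta function is translation invariant. Applying $E(t)$ to (4) finishes the step.

Property (d) follows by the same induction, since (4) and (5) hold in a realization by (1) and (3). ∎

**Lemma 2.** Let $\gamma\in\Gamma\cup\{\infty\}$. Let $L_\beta\subset\mathcal F_\beta$, for $\beta<\gamma$, be an increasing family of submodules stable under all $T^{(i)}$. Suppose that for all modes $a,b$,
$$aL_\beta\subset L_{|a|+\beta},\qquad D(a,b)\mathcal F_\beta\subset L_{|a|+|b|+\beta}$$
whenever the index on the right is less than $\gamma$. Then
$$\mathcal R=\bigoplus_{\beta<\gamma}(\mathcal F_\beta/L_\beta)\,\tau^\beta$$
is a vertex algebra with
$$(u\tau^\alpha)_{(n)}(w\tau^\beta)=(u_{(n)}w)\tau^{\alpha+\beta},$$
where $\tau^\eta=0$ for $\eta\ge\gamma$.

**Proof.** By Lemma 1(b), each $u\in\mathcal F_\alpha$ defines a field $u(z)\tau^\alpha$ on $\mathcal R$. The fields $x(z)\tau^{|x|}$ are mutually local, by (6) and the hypothesis on $D$. By Dong's lemma, so are the fields $u(z)\tau^{|u|}$ for all words $u$.

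Since the family $L$ is increasing, locality persists when $\tau^{|u|}$ is replaced by $\tau^\alpha$ with $\alpha\ge|u|$. Thus all the fields $u(z)\tau^\alpha$ are mutually local. By Lemma 1(c) they are covariant and create the vectors $u\tau^\alpha$, which span $\mathcal R$. Apply the existence theorem. ∎

## 4. Proof of Theorem A

Put $N^\circ_\gamma=M_\gamma+N_{<\gamma}$. By Lemma 1(c), the modules $M_\gamma$, $N_\gamma$, $N_{<\gamma}$ and $N^\circ_\gamma$ are stable under all $T^{(i)}$. Left multiplication by a word $u$ maps each of them into the corresponding module with index $|u|+\gamma$.

Define
$$\Psi(a,b,c)=[a,D(b,c)]-p(a,b)[b,D(a,c)]-[D(a,b),c].$$

**Proposition 3.** Assume (H1)–(H3). For all modes $a,b,c$ and all $\beta\in\Gamma$:

(i) $\big(D(a,b)+p(a,b)D(b,a)\big)\mathcal F_\beta\subset N_{<|a|+|b|+\beta}$;

(ii) $\Psi(a,b,c)\mathcal F_\beta\subset N_{<|a|+|b|+|c|+\beta}$;

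(iii) $aM_\beta\subset N_{<|a|+\beta}$ if $a$ is non-negative;

(iv) $D(a,b)\mathcal F_\beta\subset N^\circ_{|a|+|b|+\beta}$;

(v) $aN_\beta\subset N_{|a|+\beta}$;

(vi) $aN_\beta\subset N_{<|a|+\beta}$ if $a$ is non-negative and $\Omega$ is the set of letters.

**Proof.** We prove all six statements by induction on the sum $\gamma$ appearing on the right. The step for $\gamma$ uses only the conditions (H1)–(H3) of total degree at most $\gamma$. Write $\equiv$ for congruence modulo $N_{<\gamma}$.

By (iv) and (v) below $\gamma$, Lemma 2 applies to $(N_\beta)_{\beta<\gamma}$. This has two consequences. First, the identities (1), applied to a vector, hold modulo $N_{<\gamma}$ when the degrees of all elements involved add up to less than $\gamma$. Second, for $u\in\mathcal F_\alpha$ and $w\in\mathcal F_\beta$ with $\alpha+\beta<\gamma$,
$$u_{(n)}w\equiv0\quad\text{if }u\in N_\alpha\text{ or }w\in N_\beta.\tag{7}$$
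Since $P$ lowers degree, we get in particular
$$C(a,b)N_\beta\equiv0\quad\text{if }|a|+|b|+\beta\le\gamma.\tag{8}$$

*(i)* Let $a=x_l$, $b=y_m$ and $w\in\mathcal F_\beta$. Comparing coefficients in $\sum_j\binom lj(-t)^j(1+t)^{l+m-j}=(1+t)^m$ gives
$$\sum_{i+j=r}(-1)^j\binom lj\binom{l+m-j}i=\binom mr.$$
Together with the second identity in (1), this gives
$$\big(C(a,b)+p(a,b)C(b,a)\big)w\equiv\sum_j\binom lj(K^j_{xy})_{(l+m-j)}w.$$
The right side is $\equiv0$ by (H1) and (7). The left side equals $-\big(D(a,b)+p(a,b)D(b,a)\big)w$.

*(ii)* Let also $c=v_n$, and put $\nu=l+m+n$. Operators satisfy the Jacobi identity, so
$$-\Psi(a,b,c)=[a,C(b,c)]-p(a,b)[b,C(a,c)]-[C(a,b),c].$$
Each term, applied to $w\in\mathcal F_\beta$, involves total degree less than $\gamma$. Hence (1) gives
$$\begin{aligned}
{}[a,C(b,c)]w&\equiv\sum_{i,j}\binom li\binom mj(x_iP^j_{yv})_{(\nu-i-j)}w,\\
[b,C(a,c)]w&\equiv\sum_{i,j}\binom li\binom mj(y_jP^i_{xv})_{(\nu-i-j)}w,\\
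[C(a,b),c]w&\equiv\sum_{q,r}\binom lq\binom{l+m-q}r\big((P^q_{xy})_{(r)}v\big)_{(\nu-q-r)}w.
\end{aligned}$$
By Vandermonde's identity,
$$\sum_{i+j=q+r}\binom li\binom mj\binom iq=\binom lq\binom{l+m-q}r.$$
Therefore, by (H2) and (7),
$$-\Psi(a,b,c)w\equiv\sum_{i,j}\binom li\binom mj(J^{ij}_{xyv})_{(\nu-i-j)}w\equiv0.$$

*(iii)* Take a generator $g=uD(b,c)w$ of $M_\beta$, and induct on the length of $u$.

Suppose $u=1$. Since $b,c$ are letters, $D(a,b)=D(a,c)=0$. Hence
$$ag=\pm D(b,c)\,aw+\Psi(a,b,c)w.$$
The first term lies in $M_{<\gamma}$ by Lemma 1(a). The second is $\equiv0$ by (ii).

If $u$ begins with a letter $e$, write $g=eg'$. Then $ag=\pm e\,ag'+C(a,e)g'$. The first term is $\equiv0$ by induction on $\gamma$, or on the length if $|e|=0$. The second is $\equiv0$ by (8).

*(iv)* For two letters this is the definition of $M_\gamma$. If $a$ is non-negative and $b$ is a letter, then $D(a,b)=0$. The reverse case follows from (i).

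Let $a,b$ both be non-negative. Then $D(a,b)1=0$, because only indices $m+n-j\ge0$ occur in $C(a,b)$. For a letter $c$ we have $D(a,c)=D(b,c)=0$, so
$$D(a,b)\,cw=\pm c\,D(a,b)w-\Psi(a,b,c)w.$$
The claim follows from (ii) by induction on the length of the word.

*(v)* On $M_\beta$ the claim follows from (iii) or from the definition of $M$. This settles the case $a\in\Omega$.

Let $a=x_m\notin\Omega$, so $m\ge0$. Take $g=a_1\cdots a_rT^{(i)}s$ and induct on $r$. For $r=0$, Lemma 1(c) gives
$$x_mT^{(i)}s=\sum_{l=0}^{\min(i,m)}\binom mlT^{(i-l)}x_{m-l}s.\tag{9}$$
Each term lies in $N_\gamma$, by (H3) if $x_{m-l}\notin\Omega$ and by definition otherwise.

For $r>0$, write $g=a_1g'$. Then
$$ag=\pm a_1\,ag'+C(a,a_1)g'+D(a,a_1)g'.\tag{10}$$
The first term lies in $N_\gamma$ by induction and the case $a_1\in\Omega$. The other two lie in $N_\gamma$ by (8) and (iv).

*(vi)* Repeat the proof of (v), using (iii) on $M_\beta$. Now every term of (9) lies in $N_{<\gamma}$ by (H3). In (10), the first term lies in $N_{<\gamma}$ by induction, the second does by (8), and the third is zero. ∎

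By (iv) and (v), all modes preserve $N$ and all $D(a,b)$ vanish on $\mathcal F/N$. By (6), the fields $x(z)$ on $\mathcal F/N$ are mutually local. The existence theorem makes $\mathcal F/N$ a vertex algebra, and $Y(u,z)=u(z)$ by (3).

Formula (4) gives $x_jy=P^j_{xy}$, and $S\subset N$, so this is a realization. For any realization, Lemma 1(d) and (1) show that $\pi$ kills $N$ and induces a homomorphism. This homomorphism is unique because $X$ generates. Theorem A is proved. ∎

## 5. Proof of Theorem B

Here $\Omega$ is the set of letters. Taking components of degree $\gamma$ in the definitions gives
$$\mathcal F_\gamma/(\mathcal F_{<\gamma}+M_\gamma)=A[\gamma],\qquad \mathcal F_\gamma/(\mathcal F_{<\gamma}+N_\gamma)=(A/I)[\gamma].\tag{11}$$
Also $N\subset\ker\pi$. So the PBW property says that $\ker\pi\cap\mathcal F_\gamma\subset\mathcal F_{<\gamma}+N_\gamma$ for all $\gamma$. By induction on $\gamma$, this is equivalent to
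$$\ker\pi\cap\mathcal F_\gamma=N_\gamma\quad\text{for all }\gamma.\tag{12}$$

### Necessity

Assume (12). Note that $Q_x=C(x_{-1},x_{-1})1=-D(x_{-1},x_{-1})1$ for even $x$. Each vector in (H1), (H2), (H3) and (H5) thus lies in $\ker\pi$ and has degree below the stated bound. So these conditions hold.

For a syzygy $\sigma$ of degree $\gamma$, (11) gives $\tilde\sigma\in M_\gamma+\mathcal F_{<\gamma}$. Since $\pi$ kills both $\tilde\sigma$ and $M_\gamma$, (12) gives (H4).

### Sufficiency

Assume (H1)–(H5). If $1/2\in k$, then (H5) already follows from Proposition 3(i) with $a=b=x_{-1}$.

**Lemma 4.** $M_\gamma\cap\mathcal F_{<\gamma}\subset N_{<\gamma}$.

**Proof.** We first show that
$$D(a,a)\mathcal F_\beta\subset N_{<2|a|+\beta}\quad\text{for every even letter }a.\tag{13}$$
Let $a=x_{-i-1}$. By Lemma 1(c),
$$T^{(2i)}Q_x=\sum_{l+m=2i}C(x_{-l-1},x_{-m-1})1.$$
Modulo $N_{<2|x|}$, the terms with $l\ne m$ cancel in pairs by Proposition 3(i). So (H5) gives $C(a,a)1\in N_{<2|x|}$.

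The operator $C(a,a)$ is a combination of modes $(P^j_{xx})_{(-l-1)}$ with $l\ge0$. In a vertex algebra, $u_{(-l-1)}=(u_{(-l-1)}1)_{(-1)}$. Lemma 2, applied to $(N_\beta)$, therefore gives
$$C(a,a)w\equiv\big(C(a,a)1\big)_{(-1)}w\equiv0\pmod{N_{<2|x|+\beta}}$$
for $w\in\mathcal F_\beta$. Since $D(a,a)=-C(a,a)$, this proves (13).

Now totally order the letters. Call $(a,b)$ a *descent* if $a>b$, or if $a=b$ is odd. By Proposition 3(i) and (13), $M_\gamma$ is spanned modulo $N_{<\gamma}$ by the elements $uD(a,b)w$ for which $(a,b)$ is a descent and $|uabw|=\gamma$. Call these *reductions*, and call $uabw$ the *leading word*.

The degree-$\gamma$ component of a reduction is $u[a,b]w$. In it the leading word is lexicographically largest, and its coefficient is a unit.

We claim that two reductions with the same leading word are unit multiples of each other, modulo $N_{<\gamma}$ and reductions whose leading words are smaller rearrangements of that word.

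*Disjoint descents.* Let the word be $u\,ab\,u'\,cd\,w$. Then
$$u\big(D(a,b)u'[c,d]-[a,b]u'D(c,d)\big)w=u\big(D(a,b)u'C(c,d)-C(a,b)u'D(c,d)\big)w.$$
The first term on the right lies in $M_{<\gamma}$, and the second lies in $N_{<\gamma}$ by (8). Expanding the left side gives the claim.

*Overlapping descents.* Let the word be $u\,abc\,w$. By Proposition 3(ii), $u\Psi(a,b,c)w\in N_{<\gamma}$. Up to sign, its six terms are reductions whose leading words are rearrangements of $u\,abc\,w$ that are no larger than it. Those with leading word exactly $u\,abc\,w$ add up to
$$u\big(\lambda\,aD(b,c)-\mu\,D(a,b)c\big)w,$$
with the following coefficients.

| Case | $a>b>c$ | $a=b>c$ | $a>b=c$ | $a=b=c$ |
|---|---|---|---|---|
| $(\lambda,\mu)$ | $(1,1)$ | $(2,1)$ | $(1,2)$ | $(3,3)$ |

Equalities occur only for odd letters, so $\lambda$ and $\mu$ are units. This proves the claim.

Choose one reduction for each leading word. A word has finitely many rearrangements, so by induction the chosen reductions span $M_\gamma$ modulo $N_{<\gamma}$. Their degree-$\gamma$ components are linearly independent, by triangularity. The lemma follows. ∎

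**Lemma 5.** Every syzygy $f$ of degree $\gamma$ satisfies $\tilde f\in N^\circ_\gamma$.

**Proof.** First, the class of $\tilde f$ in $N_\gamma/N^\circ_\gamma$ does not depend on the lifts. Two choices differ by a combination of elements
$$u[a,b]w\,T^{(i)}s=uD(a,b)\,wT^{(i)}s+uC(a,b)\,wT^{(i)}s,$$
and these lie in $M_\gamma+N_{<\gamma}$ by (8).

The homogeneous $f\in G$ whose class is zero therefore span an $A$-submodule stable under all $T^{(j)}$. It contains $\Sigma$ by (H4). It remains to treat the Koszul syzygies.

Let $\rho=T^{(i)}s$, $\rho'=T^{(j)}s'$ and $\gamma=|s|+|s'|$. Modulo $N_{<\gamma}$, the lift of the corresponding Koszul syzygy is $\rho\rho'-p(s,s')\rho'\rho$, with products taken in $\mathcal F$. By Lemma 1(b) and Proposition 3(v),(vi),
$$\rho_{(-1)}\rho'-\rho\rho'\in N_{<\gamma},\qquad \rho_{(n)}\rho'\in N_{<\gamma}\quad(n\ge0).$$
The same holds with $\rho$ and $\rho'$ exchanged.

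By Proposition 3(iii)–(v), Lemma 2 also applies to the whole family $(N^\circ_\beta)_{\beta\in\Gamma}$. Identity (2) with $n=-1$ in that vertex algebra now gives
$$\rho\rho'-p(s,s')\rho'\rho\in N^\circ_\gamma.\qquad∎$$

Let $g\in N_\gamma\cap\mathcal F_{<\gamma}$. Write $g=\tilde f+g'$, with $f\in G$ of degree $\gamma$ and $g'\in N^\circ_\gamma$. Taking images in $A[\gamma]$ gives $\delta f=0$. By Lemma 5, $g\in M_\gamma+N_{<\gamma}$. By Lemma 4, $g\in N_{<\gamma}$. Thus
$$N_\gamma\cap\mathcal F_{<\gamma}=N_{<\gamma}\quad\text{for all }\gamma.$$

Finally, let $g\in N\cap\mathcal F_\gamma$, and let $\beta$ be least with $g\in N_\beta$. The last equality rules out $\beta>\gamma$. So $N\cap\mathcal F_\gamma=N_\gamma$. Since $\ker\pi=N$ by Theorem A, this is (12). ∎

## 6. Proof of Theorem C

The recursion (4) respects weights. The vectors $K$ have weight at most $2h-1$, and the vectors $J$ have weight at most $3h-2$. So $S^+$ lies in weights at most $\omega_0$.

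Only finitely many lowering modes have weight at least $-\omega_0$, and $\mathcal F$ has no negative weights. Hence $S^+$ is finite. Its elements vanish in every realization, so $(X,P,S^+)$ and $(X,P,S)$ have the same realizations.

Apply Theorem A to $(X,P,S^+)$, with $\Omega$ the set of modes of weight $\ge0$. Conditions (H1) and (H2) hold because the non-zero $K$'s and $J$'s belong to $S^+$. For (H3), let $a$ be lowering and $s\in S^+$. Then $as$ is either zero or an element of $S^+$, and in the latter case $|as|<|a|+|s|$ by Lemma 1(a). We conclude that
$$\ker\pi=M+\operatorname{span}\{a_1\cdots a_rT^{(i)}s:\ s\in S^+,\ \text{each }a_l\text{ of weight}\ge0\}.\tag{14}$$

The generators of $M$ have positive weight. A vector $a_1\cdots a_rT^{(i)}s$ in (14) has weight zero only if $i=0$, $s\in k\cdot1$, and every $a_l$ has weight zero. Modes of weight zero are not letters, so they kill $1$. Hence the weight-zero part of $\ker\pi$ is $\mathfrak a\cdot1$. A vertex algebra is zero exactly when its vacuum is zero, so part 1 follows.

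The submodule described in part 2 is contained in $\ker\pi$. Conversely, the weight never decreases while $a_1\cdots a_rT^{(i)}s$ is built from $s$. So that submodule contains every generator in (14) of weight at most $\omega$. ∎

## 7. Consequences and examples

### 7.1. The theorem of De Sole and Kac

Let $R$ be a non-linear Lie conformal algebra as in [DK], with translation operator $T_R$, tensor algebra $\mathcal T(R)$ and subspaces $\mathcal M_\beta(R)$. Let $X$ be a homogeneous $\mathbb C$-basis of $R$. Let $\iota:\mathcal T(R)\to\mathcal F$ be the algebra map $x\mapsto x_{-1}$. Put
$$P^j_{xy}=\iota(x_{(j)}y),\qquad S=\{s_x=x_{-2}-\iota(T_Rx):x\in X\}.$$
The elements $x_{-1}$ and $T^{(i)}s_x$ form a basis of the span of the letters. Hence $A/I=\operatorname{Sym}R$, and we may take $\Sigma=\emptyset$.

We check (H1)–(H3) by induction on their total degree $\gamma$. If they hold below $\gamma$, then so does Proposition 3, and Lemma 2 applies to $(N_\beta)_{\beta<\gamma}$. In that vertex algebra the $s_x$ vanish, and the commutator, quasi-associativity and Wick formulas hold. The last two are the recursions defining the operations on $\mathcal T(R)$ in [DK, Lemma 3.2].

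Thus, for arguments of total degree $\beta<\gamma$, the map $\iota$ respects translation, the normally ordered product and the $\lambda$-bracket modulo $N_\beta$. Also $\iota\mathcal M_\beta(R)\subset N_\beta$. The skew-symmetry and Jacobi axioms of [DK] now give (H1) and (H2) in total degree $\gamma$. Sesquilinearity gives
$$y_ms_x=(T^{(1)}\iota-\iota T_R)(y_{(m)}x),$$
which gives (H3).

By Theorem B, the ordered monomials in $X$ form a basis of $V$. They span $U(R)$ by the elementary [DK, Lemma 5.1], so $\pi\iota$ induces an isomorphism $U(R)\cong V$. This is [DK, Theorem 3.9].

### 7.2. Finite PBW criteria

I do not claim that $\Sigma$ can always be chosen finite. In the following case it is empty.

**Corollary 6.** Let $k=\mathbb C$, let $X$ be finite and even, and let $S=\{s_1,\dots,s_r\}$. Suppose the symbols $\bar s_l$ are polynomials in the $x_{-1}$, defining a scheme $Y\subset\mathbb C^X$. Suppose that for every $m$, the jet scheme $J_mY$ has codimension $(m+1)r$ in $J_m\mathbb C^X$. Then the natural map $\mathcal O(J_\infty Y)\to\operatorname{gr}V$ is an isomorphism if and only if the finitely many conditions (H1)–(H3) hold, with $\Omega$ the set of letters.

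The hypothesis holds whenever $Y$ is a variety of codimension $r$ with rational singularities.

**Proof.** The $(m+1)r$ equations $T^{(i)}\bar s_l$, $i\le m$, define $J_mY$ in an affine space. By the codimension hypothesis, their syzygies are generated by Koszul syzygies. Any syzygy in $G$ involves finitely many variables and equations. So we may take $\Sigma=\emptyset$ in Theorem B.

For the last statement, Mustață [Mu] proved that a local complete intersection variety with rational singularities has irreducible jet schemes. These then have dimension $(m+1)\dim Y$. ∎

**Corollary 7.** Let $W$ be a graded vertex algebra over a field, strongly generated by finitely many fields of positive weights $h_x\le h$. Filter it using $|x|=h_x$, and write $\operatorname{gr}W=A/I_W$.

Let $I\subset I_W$ be the differential ideal generated by elements of weight at most $d$ that are homogeneous in degree, weight and parity. Suppose $\Sigma$ can be chosen in weights at most $e$. Suppose also that $I$ and $I_W$ agree in weights up to
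$$\omega=\max(2h,\ 3h-2,\ d,\ d+h-1,\ e).$$
Then there is a vertex algebra $V$ with $\operatorname{gr}V=A/I$, and a surjection $V\to W$ that is bijective in weights at most $\omega$. If $W$ is presented by its OPEs and relations of weight at most $\omega$, then $I_W=I$ in all weights.

**Proof.** Choose weight-homogeneous $P$ realized by $W$. Lift the generators of $I$ to a set $S$ of weight-homogeneous relations of $W$. The derivation of (12) works weight by weight for the map $\mathcal F\to W$, so (12) holds for this map in weights at most $\omega$.

All the vectors in (H1)–(H5) have such weights. The necessity argument of §5 therefore establishes these conditions, and Theorem B gives $V$. In the last case, the defining relations of $W$ already hold in $V$, so $V=W$. ∎

### 7.3. Examples

In all three examples $k=\mathbb C$.

**A degenerate PBW presentation.** Take even generators $x^1,x^2,x^3$ of weight 2. Take nine even generators $n^{ij}=n^{ji}$ and $a^i$ of weight 1, for $1\le i,j\le3$. Let degree equal weight. The only non-zero OPE coefficients are those of the universal Bianchi bracket:
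$$P^0_{x^ix^j}=\sum_{l,m}\varepsilon_{ijl}\,n^{lm}x^m+a^ix^j-a^jx^i.$$
Put $s_m=\sum_ln^{ml}a^l$. Formula (4) gives
$$J^{00}_{x^ix^jx^l}\equiv-2\varepsilon_{ijl}\sum_mx^ms_m\pmod{M_4},$$
and all other $J$'s and all $K$'s vanish. For distinct $i,j,l$ the displayed vector has non-zero symbol. So no freely generated algebra has these generators and OPEs.

With $S=\{s_1,s_2,s_3\}$, conditions (H1) and (H2) hold. So does (H3), since all non-negative modes kill $S$.

Now consider $m$-jets. The locus where $a(t)$ vanishes to order exactly $r\le m$ has codimension $3r$. On it, $n(t)a(t)=0$ imposes $3(m+1-r)$ independent linear conditions on $n(t)$. The locus $a(t)=0$ also has codimension $3(m+1)$. So Corollary 6 applies, and $\operatorname{gr}V$ is the arc algebra of $\{na=0\}\times\mathbb C^3$.

**Condition (H4) cannot be dropped.** Take even $x,y$ of degree 1, with $P=0$ and $S=\{x^2-y\}$. Conditions (H1)–(H3) hold trivially. But $x\,Ty-2y\,Tx$ vanishes in $V$, and its symbol is not in the differential ideal generated by $x^2$.

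**The test of Theorem C.** Take $b$ even of weight 1, and $e,f$ odd of weight $3/2$. Let
$$b_{(1)}b=\kappa,\qquad b_{(0)}e=\kappa e,\qquad b_{(0)}f=-\kappa f,$$
$$e_{(2)}f=1,\qquad e_{(1)}f=b,\qquad e_{(0)}f=\tfrac12(b_{-1}b_{-1}+b_{-2}).$$
The reversed products are given by skew-symmetry, and all others are zero. Then $J^{10}_{eef}=\frac12\kappa(\kappa-3)e$. Applying the lowering mode $f_2$ shows that $\kappa(\kappa-3)\in\mathfrak a$.

The value $\kappa=3$ is realized by the lattice superalgebra of $\sqrt3\,\mathbb Z$. There $J^{00}_{eef}$ has symbol $-6be\ne0$. So the criterion of Theorem C is satisfied although the hypothesis of [DK] fails.
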